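\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb Z_{\ge 0}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\title{Cyclotomic numerical semigroups\\[2pt]with at most five minimal generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every cyclotomic numerical semigroup with at most five minimal
generators is a complete intersection. This was known for at most four.
We write the Hilbert numerator as \(\prod(1-t^d)^{k_d}\) and estimate
\(\sum k_dd^2\) from both sides. Averaging on a torus bounds it above by the
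squared degrees of any basis of relations, and M\"obius inversion bounds it
below. In every embedding dimension the two bounds meet when enough relations
are visible in the exponents \(k_d\). With five generators, symmetry leaves
one further configuration, and there the bounds are incompatible.
\end{abstract}

\section{The five-generator question}\label{sec:main}
Let \(S\subset\N\) be a numerical semigroup with minimal generators
\(n_1,\ldots,n_e\) and Frobenius number \(F=\max(\Z\setminus S)\). Its Hilbert
series, semigroup polynomial and Hilbert numerator are
\begin{equation}\label{eq:K}
 H(t)=\sum_{s\in S}t^s,\qquad P_S(t)=(1-t)H(t),\qquad
 K(t)=P_S(t)\,\frac{\prod_{i=1}^e(1-t^{n_i})}{1-t}.
\end{equation}
We have \(P_S(1)=1\), and \(K\) is a polynomial of degree \(\D=F+\sum n_i\).
The semigroup is \emph{cyclotomic} when the roots of \(P_S\), or equivalently
those of \(K\), are all roots of unity. Grade \(R=\Q[x_1,\ldots,x_e]\) by
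\(\deg x_i=n_i\) and write \(\Q[S]=R/I_S\). The ideal \(I_S\) is a binomial
prime of height \(e-1\), and \(S\) is a \emph{complete intersection} when
\(e-1\) binomials generate it.

\begin{theorem}\label{thm:main}
A numerical semigroup with at most five minimal generators is cyclotomic
exactly when it is a complete intersection.
\end{theorem}

The statement for all \(e\) is a conjecture of Ciolan, Garc\'ia-S\'anchez and
Moree, who proved it for \(e\le3\) \cite[Conjecture~1 and Lemma~7]{CGM}.
Xing \cite{Xing} and Niederdrenk \cite{Niederdrenk} independently settled
\(e=4\). Both start from Bresinsky's classification of symmetric semigroups
with four generators and compute power sums of the roots of \(K\). Xing also
deduces the case of five-generator gluings and leaves the other five-generator
semigroups open. For arbitrary \(e\), the conjecture is known when \(P_S\) has
at most two irreducible factors \cite{BHM}, and under a pair of forest
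conditions \cite{CGHM}.

We use no classification in four or five generators. The deciding quantity is
in effect the second logarithmic derivative of \(P_S\) at \(1\), which
Herrera-Poyatos and Moree \cite{HM} have used to rule out cyclotomicity in
explicit families. We compare it with the degrees of the relations. The
resulting criterion, Theorem~\ref{thm:tame}, holds for every \(e\).
Section~\ref{sec:further} uses it to remove one of the two forest conditions,
and also proves the conjecture when the order of each root of \(P_S\) has at
most two prime divisors. We do not settle the full conjecture for \(e\ge6\).

\section{Squares of the relation degrees}\label{sec:squares}
For \(u\in\R^e\) put \(\deg u=\sum u_in_i\), and let \(L\) be the lattice of
integer vectors of degree zero. A \emph{factorization} of \(s\) is a vector
\(u\in\N^e\) of degree \(s\). A \emph{relation} of degree \(s\) is a pair
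\((u,v)\) of distinct factorizations of \(s\). Relations are
\emph{independent} if their vectors \(u-v\) are linearly independent.

There are unique integers \(k_d\) such that
\(K(t)=\prod_{d\ge1}(1-t^d)^{k_d}\) as formal series. For the rest of this
section let \(S\) be cyclotomic. Then \(S\) is symmetric
\cite[Theorem~1]{CGM}, that is, an integer \(s\) lies in \(S\) precisely when
\(F-s\) does not. Write \(K=\pm\prod\Phi_m^{a_m}\) in terms of cyclotomic
polynomials. Then
\begin{equation}\label{eq:mobius}
 a_m=\sum_{j\ge1}k_{jm}\ge0,\qquad k_d=\sum_{j\ge1}\mu(j)a_{jd}.
\end{equation}
Only finitely many \(k_d\) are nonzero, and \(\sum k_d=a_1=e-1\) by
\eqref{eq:K}. Define
\[
 \kappa=\sum_{d\ge1}k_dd^2 .
\]

\begin{lemma}\label{lem:lower}
If \(\Omega\) is a set of positive integers closed under taking divisors, then
\[
 \sum_{d\notin\Omega}k_dd^2\ge\frac12\sum_{m\notin\Omega}a_mm^2 .
\]
\end{lemma}
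\begin{proof}
By \eqref{eq:mobius} the left side equals
\[
 \sum_m a_mm^2\sum_{j\mid m,\ m/j\notin\Omega}\frac{\mu(j)}{j^2}.
\]
The inner sum is empty for \(m\in\Omega\). For \(m\notin\Omega\) it contains
the term \(j=1\), and its negative terms have total absolute value at most
\[
 \sum_{\mu(j)=-1}\frac1{j^2}
 =\frac12\left(\frac{\zeta(2)}{\zeta(4)}-\frac1{\zeta(2)}\right)
 =\frac9{2\pi^2}<\frac12 . \qedhere
\]
\end{proof}

For the upper bound we let a growing simplex cover a torus, as in Kannan's
treatment of the Frobenius problem \cite{Kannan}. We split the variance of the
covering time into one-dimensional contributions, in the spirit of the
Efron--Stein inequality \cite{ES}. The direction in which time is measured
changes with each relation.

\begin{lemma}\label{lem:upper}
If \(e-1\) independent relations have degrees \(b_1,\ldots,b_{e-1}\), then
\(\kappa\le\sum b_j^2\).
\end{lemma}
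\begin{proof}
The degree descends to \(G=\R^e/L\). Its kernel \(\mathbb T\) is a compact
torus, which we give the Haar probability measure. An \emph{upper set} is a
nonempty closed set \(M\subset G\) on which the degree is bounded below and
which satisfies \(M+\R_{\ge0}^e\subset M\). Choose \(p\in\R_{>0}^e\) of degree
one and put
\[
 w(\xi)=\min\{x\in\R:\xi+xp\in M\}\qquad(\xi\in\mathbb T).
\]
Then \(M=\{\xi+xp:x\ge w(\xi)\}\), and stability under \(\R_{\ge0}^e\) says that
\begin{equation}\label{eq:lipschitz}
 w\bigl(\xi+q-(\deg q)p\bigr)\le w(\xi)+\deg q\qquad(q\in\R_{\ge0}^e).
\end{equation}
Since \(p\) has positive coordinates, every real function satisfying
\eqref{eq:lipschitz} is continuous, and hence comes from an upper set. The
probability that \(w\le x\) is the proportion of the coset \(\{\deg=x\}\) that
lies in \(M\). The variance of \(w\) is therefore independent of \(p\), and we
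denote it by \(V(M)\).

Let \(M_0\) be the image of \(\R_{\ge0}^e\) in \(G\). The degree identifies
\(\Z^e/L\) with \(\Z\). Every point of \(G\) is uniquely the sum of an element
\(s\) of this group and a vector in \([0,1)^e\), and it lies in \(M_0\) exactly
when \(s\in S\). For \(x>0\) this gives
\[
 \int_{M_0}\exp(-x\deg)
 =H(\exp(-x))\prod_{i=1}^e\frac{1-\exp(-n_ix)}{n_ix}
 =\frac{K(\exp(-x))}{x^e\prod n_i}.
\]
Integrating first along \(p\) shows that the same integral is a constant
multiple of \(x^{-1}\int_{\mathbb T}\exp(-xw)\). As \(\sum k_d=e-1\), we obtain
\[
 \int_{\mathbb T}\exp(-xw)=\prod_d\left(\frac{1-\exp(-dx)}{dx}\right)^{k_d},
\]
where the constant is fixed by letting \(x\to0\). The coefficient of \(x^2\) in
the logarithm is \(V(M_0)/2\) on the left and \(\kappa/24\) on the right. Thus
\(\kappa=12V(M_0)\).

Now take any upper set \(M\) and a relation \((u,v)\) of degree \(b\). Add
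\(\varepsilon>0\) to every coordinate of \(u\) and \(v\) to get vectors
\(u',v'\) of degree \(b'=b+\varepsilon\sum n_i\), and choose \(p=v'/b'\). For
fixed \(\xi\), the function \(f(\tau)=w(\xi+\tau(u-v))\) has period one. Taking
\(q=hu'\) in \eqref{eq:lipschitz} gives \(f(\tau+h)-f(\tau)\le hb'\) for
\(h\ge0\). By periodicity, for \(0\le h\le1\) this increment lies in
\([-(1-h)b',hb']\) and has mean zero in \(\tau\). Its mean square is then at
most \(h(1-h)b'^2\), so the variance of \(f\) is
\[
 \frac12\int_0^1\!\!\int_0^1\bigl(f(\tau+h)-f(\tau)\bigr)^2\,d\tau\,dh
 \le\frac{b'^2}{12}.
\]
The average \(\bar w(\xi)=\int_0^1w(\xi+\tau(u-v))\,d\tau\) again satisfies
\eqref{eq:lipschitz}, so it defines an upper set \(M'\). The variance of \(w\)
is the variance of \(\bar w\) plus the mean over \(\xi\) of the variance of
\(f\). Hence \(V(M)\le V(M')+b'^2/12\). Moreover \(M'\) is invariant under
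\(\R(u-v)\) and under every translation in \(\mathbb T\) that preserves \(M\).

Starting from \(M_0\), apply this step to each of the given relations in turn.
The last set is invariant under \(\mathbb T\), so its variance is zero. Letting
\(\varepsilon\to0\) proves the lemma.
\end{proof}

When the two bounds meet we shall use a form of a criterion of Herzog and Kunz
\cite{HK}. We include a proof.

\begin{lemma}\label{lem:HK}
If the degrees of \(e-1\) independent relations sum to \(\D\), then \(S\) is a
complete intersection.
\end{lemma}
\begin{proof}
Let \(J\subset I=I_S\) be generated by the corresponding binomials. Their
Jacobian matrix at the point \((1,\ldots,1)\) of the curve has the vectors
\(u-v\) as rows, so it has rank \(e-1\). Therefore \(JR_I=IR_I\). Since \(S\)
is symmetric, \(R/I\) is Gorenstein \cite{Kunz}, and its minimal graded
resolution ends with \(R(-\D)\) in position \(e-1\). So does the Koszul complex
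on the binomials. Lift \(R/J\to R/I\) to a graded map between these complexes.
Its last component is a scalar \(\theta\in\Q\). Dualizing and taking the last
cohomology gives a homomorphism \(R/I\to R/J\) with \(1\mapsto\theta\). After
localization at \(I\) both complexes resolve the residue field, so this
homomorphism becomes an isomorphism. Hence \(\theta\ne0\), and
\(\theta I\subset J\) gives \(I=J\).
\end{proof}

\section{Exponents at the minimal relations}\label{sec:tame}
Let \(S\) be arbitrary again. For \(s,s'\in S\) write \(s'\le_Ss\) if
\(s-s'\in S\). For nonzero \(s\in S\), the graph \(G_s\) has a vertex \(i\)
when \(s-n_i\in S\), and an edge between distinct vertices \(i,j\) when
\(s-n_i-n_j\in S\). Let \(r(s)\) be its number of components. Each
factorization of \(s\) is supported in one component, and each edge lies in the
support of a factorization. Choose one factorization for each component and
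pair the first with the others. As \(s\) varies, these \emph{minimal relations}
give a minimal generating set of \(I_S\) \cite[Chapter~7]{RGS}. Their degrees
are the \emph{Betti elements}. The vector of any relation of degree \(s\) is an
integer combination of vectors of minimal relations with degrees \(\le_Ss\).

For a nonempty set \(X\) of indices, let \(S_X=\langle n_i:i\in X\rangle\) and
\(g_X=\gcd(n_i:i\in X)\). This monoid is \(g_X\) times a numerical semigroup,
and we extend our terms to it, writing \(H_X\), \(K_X\) and \(k_d^X\). If
\(|X|\le2\), it is a complete intersection. We call \(S\) a \emph{gluing} if
the indices split into nonempty sets \(X,Y\) with \(g_Xg_Y\in S_X\cap S_Y\). In
that case
\begin{equation}\label{eq:gluing}
 K=(1-t^{g_Xg_Y})K_XK_Y .
\end{equation}
By Delorme's theorem, the complete intersections other than \(\N\) are the
gluings of two complete intersections. See \cite{Delorme} and
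\cite[\S2.4]{CGHM} for these facts.

\begin{lemma}\label{lem:components}
We have \(k_s=0\) if \(s\) has at most one factorization. If \(s\in S\) is
nonzero, then
\[
 k_s=r(s)-1+\sum_Xk_s^X ,
\]
where \(X\) runs over the components of \(G_s\).
\end{lemma}
\begin{proof}
Consider integer series supported on \(S\) with constant term one. Removing
factors \(1-t^d\) in increasing order of \(d\) shows that their exponents
vanish outside \(S\). Work modulo the ideal of series supported on
\(\{d\in S:d\not\le_Ss\}\). Two congruent series have the same exponents at all
\(d\le_Ss\), since the least discrepancy would show in the coefficient of
\(t^d\). If \(s\) has one factorization, so has every \(d\le_Ss\), and
\(K\equiv1\).

In general, suppose that \(0<d<_Ss\). Adding a fixed factorization of \(s-d\)
shows that all factorizations of \(d\) lie in one component. On the other hand
\(s\) belongs to every \(S_X\), and a sum of nonzero elements of two different
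\(S_X\) is never \(\le_Ss\). Thus \(\prod H_X\equiv H+(r(s)-1)t^s\). Since
\(1-t^{n_i}\equiv1\) when \(i\) is not a vertex, it follows that
\(K\equiv(1-t^s)^{r(s)-1}\prod K_X\).
\end{proof}

The terms \(k_s^X\) can be negative, so a minimal relation need not show in the
exponents. In the symmetric semigroup \(\langle6,10,14,17,21\rangle\), the
Betti element \(34\) has \(k_{34}=0\). Call \(s\in S\) \emph{tame} if
\[
 k_d\ge r(d)-1\quad\text{for every nonzero }d\le_Ss .
\]
In a complete intersection the Koszul complex gives
\(K=\prod(1-t^s)^{r(s)-1}\), so every element is tame.

If \(s\) is tame in \(S_X\) for every component \(X\) of \(G_s\), then it is
tame in \(S\). Indeed, Lemma~\ref{lem:components} gives \(k_s\ge r(s)-1\). Any
other nonzero \(d\le_Ss\) lies below \(s\) in one \(S_X\) and has the same
factorizations there, so the lemma gives \(k_d=k_d^X\ge r(d)-1\). In
particular, \(s\) is tame if it has exactly two factorizations and their
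supports are disjoint. We call such an element \emph{simple}.

Let \(\Omega\) consist of the positive integers that are tame or lie outside
\(S\). This set is closed under divisors. For cyclotomic \(S\),
Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:budget}
 \kappa\ge\sum_{d\text{ tame}}k_dd^2+\frac12\sum_{m\notin\Omega}a_mm^2 ,
\end{equation}
and every term on the right is nonnegative.

\begin{theorem}\label{thm:tame}
Let \(S\) be cyclotomic, with any number \(e\) of minimal generators. If it has
\(e-1\) independent relations of tame degree, then it is a complete
intersection.
\end{theorem}
\begin{proof}
Elements below a tame element are tame, so we may choose the \(e-1\) relations
among the minimal ones. Let \(b_j\) be their degrees. For tame \(d\) we have
\(k_d\ge r(d)-1\ge\#\{j:b_j=d\}\). Comparing \eqref{eq:budget} with
Lemma~\ref{lem:upper} forces equality here, and it forces \(a_m=0\) for
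\(m\notin\Omega\). Then \eqref{eq:mobius} gives \(k_d=0\) for
\(d\notin\Omega\). Hence \(K=\prod(1-t^{b_j})\), and Lemma~\ref{lem:HK}
applies.
\end{proof}

\section{Factorizations just above the Frobenius number}\label{sec:frobenius}
To find tame relations we look for relations that omit a generator. They come
from the factorizations of \(F+n_i\). These factorizations make up the
row-factorization matrices of Moscariello \cite{Moscariello}, which Herzog and
Watanabe \cite{HW} also use to produce relations.

In this section \(S\) is symmetric, and \(\lambda(u)=\sum\lambda_iu_i\) is a
real linear form. Call \(s\in S\) \emph{level} if \(\lambda\) takes a single
value on its factorizations, and denote that value by \(\lambda(s)\). Elements
below a level element are level. Call an index \(i\) \emph{good} if \(F+n_i\)
is level. By symmetry, \(s\le_SF+n_i\) exactly when \(s-n_i\notin S\). So \(i\)
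is good if and only if every \(s\in S\) with \(s-n_i\notin S\) is level.

For a good index \(i\), put \(\varphi_i=\lambda(F+n_i)-\lambda_i\). Write each
\(s\in S\) uniquely as \(s_0+kn_i\), where \(k\ge0\), \(s_0\in S\) and
\(s_0-n_i\notin S\), and set \(\Lambda_i(s)=\lambda(s_0)+k\lambda_i\). This is
the value of \(\lambda\) on a factorization of \(s\), and
\(\Lambda_i(s+n_i)=\Lambda_i(s)+\lambda_i\).

\begin{lemma}\label{lem:pair}
Let \(i\ne j\) be good indices.
\begin{enumerate}
\item[(a)] If \(s-n_i-n_j\notin S\) and \(u,v\) are factorizations of \(s\)
with \(u_i>0\) and \(v_j>0\), then
\(\lambda(u)-\lambda(v)=\varphi_j-\varphi_i\).
\item[(b)] If \(\varphi_i=\varphi_j\), then \(\Lambda_i=\Lambda_j\) and
\(\lambda_i/n_i=\lambda_j/n_j\).
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), symmetry provides a factorization \(z\) of \(F+n_i+n_j-s\). Removing
one copy of \(n_i\) from \(u+z\) leaves a factorization of \(F+n_j\). Thus
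\(\lambda(u+z)=\varphi_j+\lambda_i+\lambda_j\), and likewise
\(\lambda(v+z)=\varphi_i+\lambda_i+\lambda_j\). Subtracting proves (a).

For (b) we show \(\Lambda_i(s)=\Lambda_j(s)\) by induction on \(s\). If
\(s-n_i\) or \(s-n_j\) lies outside \(S\), then \(s\) is level and both sides
equal \(\lambda(s)\). If \(s'=s-n_i-n_j\in S\), the induction hypothesis gives
\[
 \Lambda_i(s)=\lambda_i+\Lambda_j(s-n_i)=\lambda_i+\lambda_j+\Lambda_j(s'),
\]
and the same formula with \(i,j\) exchanged gives the same value. In the
remaining case (a) applies to the factorizations defining \(\Lambda_i(s)\) and
\(\Lambda_j(s)\). Evaluation at \(s=n_in_j\) gives the last assertion.
\end{proof}

\begin{theorem}\label{thm:span}
If \(S\) is symmetric, every index is good, and \(\lambda\) does not vanish on
\(L\), then \(S\) is a gluing.
\end{theorem}
\begin{proof}
Sort the indices into classes by the value of \(\varphi_i\). Some minimal
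relation has \(\lambda(u)\ne\lambda(v)\), so Lemma~\ref{lem:pair}(a) shows that
there are at least two classes. On a class \(X\), write \(\varphi_X\) for the
value of \(\varphi_i\) and \(\sigma_X\) for the value of \(\lambda_i/n_i\),
which is constant by part (b).

Let \(s\) be a Betti element. Comparing any factorization of \(s\) with one
from another component, part (a) shows that its support lies in one class.
Hence each component of \(G_s\) lies in one class. If \(G_s\) meets two
different classes \(X\) and \(X'\), part (a) also gives
\[
 s(\sigma_X-\sigma_{X'})=\varphi_{X'}-\varphi_X\ne0 .
\]
Then \(s\) is not level, so every index is a vertex of \(G_s\). Consequently
\(s\) belongs to \(S_X\) for every class \(X\), and the displayed equation
holds for every pair of classes. It determines \(s\). Thus exactly one Betti
element \(D\) has a graph meeting more than one class.

Fix a class \(X\) with complement \(Y\). The homomorphism \(L\to\Z\) given by
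\(u\mapsto\sum_{i\in X}u_in_i\) has image \(g_X\Z\cap g_Y\Z=g_Xg_Y\Z\). It
sends the vectors of the minimal relations, which generate \(L\), to \(0\) or
\(\pm D\). Therefore \(g_Xg_Y=D\in S_X\cap S_Y\).
\end{proof}

\section{Three generators inside five}\label{sec:five}
We first recall the structure of a monoid \(T\) with minimal generators
\(n_1,n_2,n_3\) that is not a complete intersection. Let \(g\) be their
greatest common divisor. By Herzog's theorem \cite{Herzog}, the defining ideal
is generated by the \(2\times2\) minors of a matrix
\begin{equation}\label{eq:matrix}
 \begin{pmatrix}
 x_1^{\alpha_1}&x_2^{\alpha_2}&x_3^{\alpha_3}\\
 x_2^{\beta_2}&x_3^{\beta_3}&x_1^{\beta_1}
 \end{pmatrix}
\end{equation}
with positive exponents. The entries of column \(j\) have degrees \(h_j\) and
\(h_j+\delta\), where \(\delta\) does not depend on \(j\). Let \(d_j\) be the
degree of the minor omitting that column. No term of a minor divides an entry
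or another term. Hence \(h_j\) and \(h_j+\delta\) have one factorization in
\(T\), and \(d_1,d_2,d_3\) are distinct and simple in \(T\).

The Hilbert--Burch resolution has last shifts \(B_1=d_j+h_j\) and
\(B_2=d_j+h_j+\delta\), for any \(j\). The Hilbert numerator of \(T\) is
therefore \(1-\sum t^{d_j}+t^{B_1}+t^{B_2}\). The two pseudo-Frobenius numbers
are \(f_i=B_i-n_1-n_2-n_3\) \cite{BFS}, which means that
\begin{equation}\label{eq:PF}
 g\Z\setminus T=(f_1-T)\cup(f_2-T),\qquad
 f_2-f_1=\delta,\qquad |\delta|\notin T .
\end{equation}
If \(s\in T\) lies above neither \(B_1\) nor \(B_2\), then it is tame in \(T\).
Indeed \(d_i+d_j=B_2+h_k\) for \(\{i,j,k\}=\{1,2,3\}\), so the numerator agrees
with \(\prod(1-t^{d_j})\) in all degrees \(\le_Ts\). An element that is not
tame in \(T\) thus lies strictly above \(d_1,d_2,d_3\).

Until the proof of Theorem~\ref{thm:main} is complete, suppose that \(S\) is
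cyclotomic, has \(e\le5\), and is neither a complete intersection nor a gluing.
By Theorem~\ref{thm:tame}, we can fix a form \(\lambda\) that is nonzero on
\(L\) and makes every tame element level.

\begin{lemma}\label{lem:shape}
We have \(e=5\). After renumbering the generators and subtracting a multiple of
the degree from \(\lambda\), the following hold.
\begin{enumerate}
\item[(a)] The monoid \(T=\langle n_1,n_2,n_3\rangle\) is not a complete
intersection, and \(d_1,d_2,d_3\) are simple in \(S\).
\item[(b)] We have \(\lambda_1=\lambda_2=\lambda_3=0\ne\lambda_5\). A positive
multiple \(b=cn_5\) lies in \(T\), and each smaller multiple of \(n_5\) has one
factorization.
\item[(c)] The indices \(1,2,3\) are good. Level elements that are congruent
modulo \(g\) have the same value of \(\lambda\).
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:span}, some index \(i\) is not good. Choose
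\(b\le_SF+n_i\) minimal among the elements that are not level. Then \(i\) is
not a vertex of \(G_b\). By minimality, \(\lambda\) agrees on any two
factorizations of \(b\) that share a generator, so \(G_b\) is disconnected.
Since \(b\) is not tame, it fails to be tame in \(S_X\) for some component
\(X\). Then \(S_X\) is not a complete intersection, and \(|X|\ge3\). Counting
vertices gives \(e=5\), \(|X|=3\), and one other component \(\{l\}\).

Thus \(b\) is a multiple of \(n_l\), and the smaller multiples have one
factorization. In particular \(l\) determines \(b\). The three Betti elements
of \(S_X\) lie strictly below \(b\) in \(S_X\), so all their factorizations in
\(S\) are supported in \(X\). They are therefore simple in \(S\), and hence
level. It follows that \(\lambda_j/n_j\) is constant for \(j\in X\). Its value
at \(j=l\) is different, because \(b\) is not level. Taking \(X=\{1,2,3\}\) and
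\(l=5\), we obtain (a) and (b).

Suppose that some \(i'\le3\) were not good. The same construction would give
\(b',X',l'\) with \(X'\cup\{l'\}\) the complement of \(i'\). The set \(X'\)
meets \(X\), so \(\lambda_j=0\) on \(X'\). This forces \(l'=5\) and \(b'=b\),
although \(i'\) is a vertex of \(G_b\). So \(1,2,3\) are good.

Lemma~\ref{lem:pair}(a), applied to the minor containing a pure power of
\(x_1\), gives \(\varphi_1=\varphi_2=\varphi_3\). By part (b) of that lemma,
\(\Lambda_1=\Lambda_2=\Lambda_3\). This common function is unchanged when an
element of \(T\) is added to its argument. Two elements of \(S\) that are
congruent modulo \(g\) become equal after adding suitable elements of \(T\),
which proves (c).
\end{proof}

Let \(O\) be the set of \(s\in S\) such that \(s-n_i\notin S\) for \(i=1,2,3\).
Then \(S=O+T\). The elements of \(O\) are level, and their factorizations use
only \(n_4\) and \(n_5\).

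\begin{lemma}\label{lem:section}
We have \(S\cap g\Z=T\).
\end{lemma}
\begin{proof}
Otherwise \(O\) contains a nonzero element \(pn_4+qn_5\) divisible by \(g\). It
is level and \(b\) is not, so \(q<c\). Lemma~\ref{lem:shape}(c) gives
\(p\lambda_4+q\lambda_5=0\), whence \(p>0\). If \(q>0\), then \(pn_4\) and
\((c-q)n_5\) are level and congruent modulo \(g\). This gives
\(p\lambda_4=(c-q)\lambda_5\), and so \(c\lambda_5=0\), which is false. Hence
\(q=0\) and \(\lambda_4=0\).

Put \(g'=\gcd(g,n_4)\). It divides \(cn_5\) and is coprime to \(n_5\), so it
divides \(c\). Since \(g\) divides \(pn_4\), there is an integer
\(0\le p'<p\) with \(g'n_5\equiv p'n_4\pmod g\). If \(g'<c\), both sides are
level, and we get the contradiction \(g'\lambda_5=0\). Thus \(b=g'n_5\). This
makes \(S\) a gluing for the partition \(\{1,2,3,4\},\{5\}\), contrary to our
assumption.
\end{proof}

Symmetry now places the canonical ideal of \(T\) in the residue class of \(F\).
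Its two generators give one more relation for each column of
\eqref{eq:matrix}.

\begin{lemma}\label{lem:three}
There are three distinct simple elements \(d_4,d_5,d_6>b/2\), each with a
factorization involving \(n_4\).
\end{lemma}
\begin{proof}
Let \(N=S\cap(F+g\Z)\) and \(\nu_i=F-f_i\). Symmetry, Lemma~\ref{lem:section}
and \eqref{eq:PF} give
\[
 N=F-(g\Z\setminus T)=(\nu_1+T)\cup(\nu_2+T),\qquad \nu_1-\nu_2=\delta .
\]
As \(|\delta|\notin T\), both \(\nu_i\) lie in \(O\). All level elements of
\(N\) have the same value \(\ell\) of \(\lambda\). Consider
\[
 E=\{(y,z)\in\N^2: yn_4+zn_5\in N,\ y\lambda_4+z\lambda_5=\ell\}.
\]
This set contains factorizations of \(\nu_1\) and \(\nu_2\). We claim that it
has no third point.

The integer solutions of \(yn_4+zn_5\equiv F\pmod g\) and
\(y\lambda_4+z\lambda_5=\ell\) form a coset of a rank-one subgroup of \(\Z^2\).
The points of \(E\) are consecutive points of this coset. Their degrees form an
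arithmetic progression in \(N\) containing \(\nu_1\) and \(\nu_2\), say with
difference \(\eta>0\). We have \(\eta\in g\Z\setminus T\), because \(\eta\)
divides \(\delta\). The first term is the smaller \(\nu_i\). The second term
does not lie in its translate of \(T\) and is at most the larger \(\nu_i\), so
it equals the larger one. A third term would give \(N+\eta\subset N\). This is
impossible, since \(F-\eta\in N\) and \(F\notin N\).

The two points of \(E\) are incomparable in \(\N^2\), as \(\eta\notin S\) by
Lemma~\ref{lem:section}. They are therefore \(w+(p,0)\) and \(w+(0,q)\), with
\(w\in\N^2\) and \(p,q>0\). Let \(\nu\) be the degree of \(w\) and put
\(Y_i=\nu_i-\nu\). Then \(\{Y_1,Y_2\}=\{pn_4,qn_5\}\) and \(Y_1-Y_2=\delta\).

Next we show that \(c\le2q\). Otherwise \(2qn_5\) has one factorization, so
\(2qn_5\le_SF+n_1\). Some factorization of \(F+n_1\) then has last coordinates
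\((y,z)\) with \(z\ge2q\). Since \(F+n_1\) is a level element of \(N\), the
point \((y,z)\) belongs to \(E\). So do \((y+p,z-q)\) and \((y+2p,z-2q)\),
contradicting the claim.

For \(j=1,2,3\) define
\[
 d_{3+j}=Y_1+h_j=Y_2+(h_j+\delta).
\]
This element exceeds \(qn_5\ge b/2\). Let \(x_i\), with \(i\le3\), be the
variable absent from column \(j\). If \(d_{3+j}-n_i\) were in \(S\), adding
\(\nu\) would give an element of \(N\). Then \(h_j-n_i\) or \(h_j+\delta-n_i\)
would lie in \(T\), against the uniqueness of the factorizations of the
entries. Since \(i\) is good, \(d_{3+j}\) is level. Adding \(w\) to the last
two coordinates of any of its factorizations thus gives a point of \(E\). Those
coordinates are \((p,0)\) or \((0,q)\), and the rest of the factorization is
the corresponding entry of column \(j\). So there are exactly two
factorizations. They have disjoint supports and they determine \(j\).
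\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A complete intersection has \(K=\prod(1-t^s)^{r(s)-1}\), so it is cyclotomic.
For the converse, take a counterexample \(S\) with \(e\le5\) as small as
possible. If \(S\) were a gluing, both parts would be cyclotomic by
\eqref{eq:gluing}. They would be complete intersections by minimality, and so
would \(S\). The three lemmas above therefore apply.

Take the relations of degrees \(d_1,d_2,d_4\), and a relation of degree \(b\)
equating \(cn_5\) with a factorization in \(T\). The first two are independent
and supported in \(\{1,2,3\}\). The third involves \(n_4\), and \(\lambda\) is
nonzero only on the vector of the fourth. Thus all four are independent, and
Lemma~\ref{lem:upper} gives
\begin{equation}\label{eq:final}
 \kappa\le d_1^2+d_2^2+d_4^2+b^2 .
\end{equation}

By \eqref{eq:K} we have \(a_{n_5}>0\), so \eqref{eq:mobius} shows that
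\(k_m\ne0\) for some multiple \(m\) of \(n_5\). For the largest such \(m\) we
have \(a_m=k_m\), and hence \(a_m\ge1\). Multiples of \(n_5\) smaller than
\(b\) have exponent zero, so \(b\le_Sm\). In particular \(m\) is not level, and
\(m\notin\Omega\). The six elements \(d_1,\ldots,d_6\) are distinct and simple.
Now \eqref{eq:budget} gives
\[
 \kappa\ge d_1^2+\cdots+d_6^2+\tfrac12b^2 .
\]
Since \(d_5^2+d_6^2>b^2/2\), this contradicts \eqref{eq:final}.
\end{proof}

The configuration of this section does occur among symmetric semigroups. For
\(S=\langle6,10,14,23,27\rangle\) we have \(F=31\), and the first three
generators have Hilbert numerator \(1-t^{20}-t^{24}-t^{28}+t^{34}+t^{38}\). The
simple elements \(20,24,28,33,37,41\) supply only three independent relations.
The other Betti elements \(46,50,54\) lie above \(34\) or \(38\), where the
exponent is \(-1\), so they are not tame. Here \(b=46\).

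\section{Multiplicity and six or more generators}\label{sec:further}
\begin{corollary}\label{cor:mult}
A cyclotomic numerical semigroup with five minimal generators and multiplicity
\(m\) exists if and only if \(m\ge16\).
\end{corollary}
\begin{proof}
For \(e\ge2\), the multiplicities of complete intersections with \(e\) minimal
generators are the integers \(m\ge2^{e-1}\) \cite[Theorem~1.4]{LZ}. Combine the
case \(e=5\) with Theorem~\ref{thm:main}.
\end{proof}

The remaining results hold for every \(e\). Let \(\mathcal B\) be the set of
Betti elements and put \(\mathcal E=\{d:k_d\ne0\}\). For \(A\subset S\), let
\(U(A)\) consist of those \(s\in A\) for which the elements of \(A\) below
\(s\) form a chain under \(\le_S\). Call \(A\) a \emph{forest} if \(U(A)=A\).
Ciolan, Garc\'ia-S\'anchez, Herrera-Poyatos and Moree \cite{CGHM} prove the
conjecture when both \(\mathcal B\) and \(\mathcal E\) are forests. The
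condition on \(\mathcal E\) can be dropped.

\begin{corollary}\label{cor:forest}
A cyclotomic numerical semigroup whose Betti elements form a forest is a
complete intersection. This applies in particular when the Betti elements are
pairwise incomparable.
\end{corollary}
\begin{proof}
In any numerical semigroup \(U(\mathcal B)=U(\mathcal E)\), and
\(k_s=r(s)-1\) on this set \cite[Theorem~1.2]{CGHM}. Under our hypothesis this
set is \(\mathcal B\). An element of \(\mathcal E\) below a Betti element then
lies in \(U(\mathcal E)=\mathcal B\). So every Betti element is tame, and
Theorem~\ref{thm:tame} applies.
\end{proof}

Complete intersections can also be recognized from \(P_S\) alone. The degree
comparison in the next proof follows \cite[Lemma~3.1]{BHM}.

\begin{theorem}\label{thm:binary}
A numerical semigroup \(S\) is a complete intersection if and only if \(P_S\)
is a product of polynomials \(\Phi_{pq}(t^a)\), with \(p,q\) distinct primes
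and \(a\ge1\). In particular, a cyclotomic numerical semigroup is a complete
intersection if the order of each root of \(P_S\) has at most two distinct
prime divisors.
\end{theorem}
\begin{proof}
For coprime \(a,b\) we have
\[
 P_{\langle a,b\rangle}(t)=\frac{(1-t)(1-t^{ab})}{(1-t^a)(1-t^b)} .
\]
This gives \(P_{\langle p,q\rangle}=\Phi_{pq}\) and
\(P_{\langle aa',b\rangle}(t)=P_{\langle a,b\rangle}(t)P_{\langle a',b\rangle}(t^a)\),
so \(P_{\langle a,b\rangle}\) has the required form. By \eqref{eq:gluing}, a
gluing \(aS_1+bS_2\) has polynomial
\(P_{\langle a,b\rangle}(t)P_{S_1}(t^a)P_{S_2}(t^b)\). Delorme's theorem and
induction now give the required form for every complete intersection.

For the converse we use induction on the number of factors, and may assume
\(S\ne\N\). Let \(\chi\) be the indicator function of the gaps. In the product
expansion of \(H=P_S/(1-t)\), the exponents at the gaps vanish. Summing them
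gives
\[
 \sum\bigl(\chi(a)-\chi(pa)-\chi(qa)+\chi(pqa)\bigr)=1 ,
\]
where the sum runs over the factors \(\Phi_{pq}(t^a)\). A summand is zero if
\(pqa\) is a gap, because its divisors are then gaps too. A positive summand
therefore has \(pa,qa\in S\). Fix such a factor.

The polynomial \((1-t^a)H\) is divisible by \(\Phi_{pq}(t^a)\), and hence so is
its part in each residue class of exponents modulo \(a\). Let \(A\) be the set
of least elements of \(S\) in these classes. For \(s\in A\), put
\(M=\{n\ge0:s+an\in S\}\). Then \((1-t)\sum_{n\in M}t^n\) is divisible by
\(\Phi_{pq}\) and has constant term one. Its degree is at most
\((p-1)(q-1)\), because \(M\supset\langle p,q\rangle\). It follows that
\(M=\langle p,q\rangle\). Thus \(S=A+\langle pa,qa\rangle\) and
\(S'=S+\langle a\rangle=A+\langle a\rangle\), with unique representation in
both sums. We get \(P_{S'}=P_S/\Phi_{pq}(t^a)\), so \(S'\) is a complete
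intersection by induction.

The ring \(\Q[S']\) is free over \(\Q[t^a]\), and \(\Q[S]\) is free over the
hypersurface ring \(\Q[t^{pa},t^{qa}]\). Their fibers at the origin are
isomorphic. Each has the basis \(t^s\), \(s\in A\), and in each the product
\(t^st^{s'}\) is \(t^{s+s'}\) or zero according as \(s+s'\) lies in \(A\) or
not. For a flat local homomorphism of Noetherian local rings, the target is a
complete intersection if and only if the source and the closed fiber are
\cite{Avramov}. Applying this to both maps at the homogeneous maximal ideals
shows that \(S\) is a complete intersection.

For the last assertion, \(P_S(1)=1\) excludes the root \(1\) and roots of prime
power order, while
\(\Phi_{p^iq^j}(t)=\Phi_{pq}(t^{p^{i-1}q^{j-1}})\) for \(i,j\ge1\).
\end{proof}

The proof of Theorem~\ref{thm:main} stops at five generators because of
Lemma~\ref{lem:shape}. With six, a relation that omits a generator can have a
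component with four vertices, and Herzog's theorem no longer describes it. By
Theorem~\ref{thm:tame}, the full conjecture is equivalent to a positive answer
to the following.

\smallskip
\noindent\textit{Question.}
Does every cyclotomic numerical semigroup with \(e\ge6\) minimal generators
have \(e-1\) independent relations of tame degree?

\section*{Use of AI}
This paper was written by an AI system. Its proofs have not been checked by a
proof assistant.

\end{document}
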